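\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Motivic Iterated Integrals without Genericity]{Algebraic Cycles and Motivic Iterated Integrals without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\widetilde{\mathcal T}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Ug}{\mathcal U^{\rm g}}
\newcommand{\Ua}{\mathcal U^{\rm a}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lf}{\mathcal L^{\rm f}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sp}{Sp}
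\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Over an arbitrary field, we extend the forest cycling map to a natural morphism from the whole algebra of decorated trees to the cycle algebra of Bloch and K\v r\'\i\v z. This removes the genericity assumption from the motivic iterated integrals of Furusho and Jafari. We give a closed formula for the new elements in terms of explicit cycles and compute their Hodge realization. We also show that they realize the Goncharov Lie coalgebra of every field. No vanishing conjecture is needed for these results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix a field $F$ and let $\N_F$ be its differential graded algebra (DGA) of alternating cubical cycles. Bloch and K\v r\'\i\v z \cite{BK} based their theory of mixed Tate motives over $F$ on the bar cohomology
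$$\chi_F=H^0B(\N_F).$$
Gangl, Goncharov and Levin \cite{GGL} attached cycles to decorated trees by their forest cycling map. Extending that map, Furusho and Jafari \cite{FJ} attached to a sequence ${\bf a}=(a_0;a_1,\dots,a_n;a_{n+1})$ in $F$ an element $\I({\bf a})\in\chi_F(n)$, the motivic counterpart of
$$(-1)^n\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\dots\circ\frac{dt}{t-a_n}.$$
Their theorems require the first of the following two conditions.

\begin{defn}
A sequence, or a decorated tree, is \emph{generic} if no non-zero element of $F$ occurs in it twice. The sequence ${\bf a}$ is \emph{convergent} if $a_0\ne a_1$ and $a_n\ne a_{n+1}$.
\end{defn}

Genericity already fails for multiple zeta values. The combinatorial half of \cite{FJ} does not need it: for every ${\bf a}$ there is a bar cocycle ${\bf T}({\bf a})$ over the tree algebra $\T_F$. The obstacle is that the cycle of a non-generic tree can meet the faces of the cube improperly, and \cite[\S\S8--9]{FJ} leaves open the problem of passing from all trees to cycles. Our main result solves it.

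\begin{thm}\label{main}
For every field $F$ there is a morphism of DGA's
$$\rho_F:\T_F\To\N_F$$
which is the forest cycling map on generic trees. These morphisms commute with all embeddings of fields.
\end{thm}

We put $\I({\bf a})=\rho_F{\bf T}({\bf a})\in\chi_F(n)$. For generic ${\bf a}$ this is the element of \cite{FJ}.

\begin{thm}\label{properties}
The following hold over every field and for all sequences.
\begin{enumerate}
\item Triviality: $\I(a;b)=1$, and $\I(a;a_1,\dots,a_n;a)=0$ for $n\ge1$.
\item Shuffle relation:
$$\I(a;a_1,\dots,a_n;b)\,\I(a;a_{n+1},\dots,a_{n+m};b)=\sum_{\sigma\in Sh(n,m)}\I(a;a_{\sigma(1)},\dots,a_{\sigma(n+m)};b).$$
\item Path composition:
$$\I(a;a_1,\dots,a_n;b)=\sum_{k=0}^n\I(a;a_1,\dots,a_k;c)\,\I(c;a_{k+1},\dots,a_n;b).$$
\item Antipode relation: $\I(a;a_1,\dots,a_n;b)=(-1)^n\I(b;a_n,\dots,a_1;a)$.
\item Coproduct: summing over $0=i_0<i_1<\dots<i_{k+1}=n+1$,
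$$\Delta\I({\bf a})=\sum\I(a_0;a_{i_1},\dots,a_{i_k};a_{n+1})\otimes\prod_{j=0}^k\I(a_{i_j};a_{i_j+1},\dots,a_{i_{j+1}-1};a_{i_{j+1}}).$$
\item Specialization: if ${\bf a}(t)$ is a sequence in $F(t)$, regular at $0$, and ${\bf a}(0)$ is convergent, then the specialization of $\I({\bf a}(t))$ at $t=0$ is $\I({\bf a}(0))$.
\item Hodge realization: if $F\subset\C$, the realization of $\I({\bf a})$ is $(-1)^n\I^{\cH}({\bf a})$, where $\I^{\cH}({\bf a})$ is the framed Hodge--Tate structure of the iterated integral, with tangent vectors $\partial/\partial t$ at the end points.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} involves choices, but the elements $\I({\bf a})$ have a closed formula. Choose a sequence ${\bf b}=(b_0;b_1,\dots,b_n;b_{n+1})$ of distinct elements such that the ratios
$$q_{ij}=\frac{b_i-b_j}{a_i-a_j}\qquad(i<j,\ a_i\ne a_j)$$
are different from each other and from $1$. This is possible whenever $F$ is infinite, and for finite $F$ one has $\chi_F=\Q$. Put $s_{ij}=s_{ji}=1/(1-q_{ij})$ if $a_i\ne a_j$, and $s_{ij}=0$ if $a_i=a_j$.

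A \emph{deletion} is a list $D=((i_1,j_1),\dots,(i_k,j_k))$, with $0\le k\le n$, in which $i_1,\dots,i_k$ are distinct elements of $\{1,\dots,n\}$ and $j_p$ is one of the two neighbours of $i_p$ in $\{0,\dots,n+1\}\setminus\{i_1,\dots,i_{p-1}\}$. Let $\sgn D=\prod_p\sgn(j_p-i_p)$, and let ${\bf b}_D$ be ${\bf b}$ with $b_{i_1},\dots,b_{i_k}$ removed.

\begin{thm}\label{formula}
For every convergent sequence ${\bf a}$,
$$\I({\bf a})=\sum_D\sgn D\cdot\I({\bf b}_D)\cdot\I(1;s_{i_kj_k},\dots,s_{i_1j_1};0),$$
and every sequence on the right is generic.
\end{thm}

Thus $\I({\bf a})$ is represented by an explicit bar cocycle made of explicit admissible cycles. For all multiple zeta values over $\Q$ one can take $b_i=2^{i+1}$. The shuffle relation reduces divergent sequences to convergent ones and logarithms.

Our last result concerns functional equations. Let $\cH_F\subset\chi_F$ be the Hopf algebra generated by the $\I({\bf a})$, and $\cL_F$ its Lie coalgebra of indecomposables. Section 7 defines correlators which span $\cL_F$. Let $\mathcal G(F)$ be the Goncharov Lie coalgebra of Kupers, Rudenko and Sierra \cite{KRS1}. Let $\Lf(F)$ be the Lie coalgebra of formal multiple polylogarithms of Charlton, Matveiakin, Radchenko and Rudenko \cite{CMRR}, a quotient of $\mathcal G(F)$.

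\begin{thm}\label{equations}
For every field $F$ there is a surjective morphism of Lie coalgebras $\mathcal G(F)\to\cL_F$ which preserves correlators. It factors through $\Lf(F)$ if $F$ is algebraically closed, and also if $\overline F$ satisfies the Beilinson--Soul\'e vanishing conjecture.
\end{thm}

{\bf Remark.} Over number fields all motivic iterated integrals are available in Voevodsky's framework \cite{DG,G1}. Other constructions of the motivic fundamental group are in \cite{EL,Gu,TD}. On the side of cycles, the closest work is that of Soud\`eres \cite{So}, who treats the alphabet $\{0,1\}$. The motivic realizations of \cite{CMRR,KRS1} are constructed over number fields, where that of $\mathcal G(F)$ is an isomorphism \cite{KRS2}, and \cite{KRS1} raises the comparison with the Bloch--K\v r\'\i\v z theory for general fields. Kimura \cite{Ki} maps a variant of Goncharov's groups of classical polylogarithms to that theory, assuming part of the vanishing conjecture.

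Several ideas below are borrowed. The algebra $\U$ of Section 3 is a Zariski version of Levine's tubular neighbourhood \cite{Lev3}, which he used to construct specialization maps. Solving the differential equations of the cycles inductively, with the help of cycles having an empty fibre, is in the spirit of \cite{So}. Theorem \ref{formula} is a relative of the decomposition relations of \cite{KRS1}.

Section 2 collects the facts we use. Sections 3 and 4 build a model of the punctured line on which evaluation at each tangential base point is a morphism of DGA's. Section 5 constructs $\rho_F$ in this model. Section 6 proves the specialization property and the closed formula. Sections 7 and 8 treat functional equations and the Hodge realization, and Section 9 records what remains open.

\section{Review of Cycles, Trees and the Bar Construction.}

Our DGA's are graded commutative over $\Q$. They carry an Adams grading, the weight, whose part of weight zero is $\Q$. Throughout, $K=F(t)$.

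Let $\Box=\PP^1\setminus\{1\}$, with coordinate $y$ and faces $y=0,\infty$. It is the affine line with coordinate $1/(1-y)$. A cycle is \emph{admissible} if its components meet all faces properly, and $\N_F^p(r)$ consists of the alternating admissible cycles of codimension $r$ on $\Box_F^{2r-p}$. A unit $f$ gives a point $[f]\in\N_F^1(1)$, with $[1]=0$.

We use the following standard results \cite{Bl1,Bl2,Lev1,Lev2}, with rational coefficients. For a smooth affine variety $X$, the alternating admissible cycles on $X\times\Box^\bullet$ compute $\CH^*(X,\bullet)$. This remains true if the cycles must also meet $W\times(\text{face})$ properly for finitely many given subvarieties $W\subset X$ (the moving lemma). Higher Chow groups satisfy homotopy invariance and localization. All this passes to filtered intersections of affine open subsets. In particular the residues at the closed points of $\A^1_F$ give an exact sequence
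\begin{equation}\label{milnor}
0\To H^p(\N_F(r))\To H^p(\N_K(r))\To\bigoplus_{x}H^{p-1}(\N_{F(x)}(r-1))\To0.
\end{equation}

A cycle in $\N_K$ is \emph{good} at a closed point $x\in\PP^1_F$ if the closure of each component has an admissible fibre over $x$. Every cycle is good at almost all $x$. The cycles good at $x$ form a sub-DGA $\N_x$ of $\N_K$. By the moving lemma it computes the higher Chow groups of the local ring at $x$.

For a DGA $A$ put $\chi^*(A)=H^*B(A)$, and put $\chi_F^*=\chi^*(\N_F)$. We keep all cohomological degrees, so that this is a Hopf algebra without any connectivity assumption. Its weight one part is $F^\times\otimes\Q$, in which we write $\log f$ for the class of $f$. The functor $\chi^*$ inverts quasi-isomorphisms and respects tensor products. Write $Q$ for indecomposables. Then $Q\chi^*(A)$ is the Harrison homology of $A$, that is, the shifted cohomology of the generators of a cofibrant model. Hence a morphism $A\to A'$ gives an exact sequence
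\begin{equation}\label{harrison}
Q\chi^*(A)\To Q\chi^*(A')\To Q\chi^*(\Q\otimes^{\mathbb L}_AA').
\end{equation}
By the Milnor--Moore theorem, a morphism of connected commutative Hopf algebras over $\Q$ is determined by its effect on $Q$, and an injective morphism is injective on $Q$.

Our trees have a root of valence one and no vertex of valence two. The root and the leaves are labelled by a set $S$. The edges are ordered, and reordering them multiplies the tree by the sign of the permutation. In particular, a tree with two equally labelled leaves at one vertex is zero. The algebra $\T_S$ of \cite[\S3]{FJ} is free graded commutative on the space of trees. A tree with $r$ leaves and $e$ edges has weight $r$ and degree $2r-e$. The differential is $dT=\sum_i(-1)^{i-1}T/e_i$, where contracting an external edge moves its label to the adjacent vertex and splits the tree there. A single edge is closed. If only the leaves of $T$ are labelled, $T_b$ denotes $T$ with root label $b$. The single edge with leaf $a$ is denoted $E^a$.

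For every sequence ${\bf a}$ in any set $S$, \cite[\S\S4--5]{FJ} constructs a cocycle ${\bf T}({\bf a})\in B(\T_S)^0$ and proves identities (1)--(5) of Theorem \ref{properties} for these cocycles. The trees occurring in ${\bf T}({\bf a})$ are labelled by subsequences of ${\bf a}$, with the entries $a_0$ and $a_{n+1}$ used only at roots. In weight one, ${\bf T}(a;s;b)=[E^s_a-E^s_b]$.

To define the forest cycle of a generic tree, let $x_v$ be the label of $v$ if $v$ is external, and a free variable otherwise. An edge $e$ from $u$ to $v$, directed away from the root, gets the coordinate
$$y_e=1-x_u/x_v,\qquad\text{except that $y_e=x_u$ if $v$ is a leaf labelled $0$.}$$
One alternates the locus of these coordinates. A tree with root label $0$ is sent to zero. This map commutes with $d$ \cite[\S\S3--4]{FJ}.

\begin{lem}\label{forest}
Let $T\ne E^0$ be a non-zero generic tree with leaves in $F$, and let $z(T)\in\N_K$ be the forest cycle of $T_t$.
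\begin{enumerate}
\item The closure of $z(T)$ over $\A^1$ is admissible and has empty fibre over $0$. Its boundary has no component inside a fibre, unless $T$ is a single edge.
\item The cycle $z(T)$ is good at each closed point of $\A^1$ other than the non-zero labels of $T$. Its fibre at such a point $b\in F$ is the forest cycle of $T_b$.
\end{enumerate}
Moreover, the forest cycle of a generic tree labelled in $K$ is good at $x$ if its non-zero labels and their differences are units at $x$.
\end{lem}

{\bf Proof.} On the product of $\A^1$ with the cube, put $x_v=t$ at the root and define regular functions $x_v=x_u/(1-y_e)$ successively at the inner vertices. The equations of the leaf edges then cut out a closed subscheme $Z$. Since $T\neq0$, the root and each inner vertex have a non-zero leaf among their descendants. If some $x_v$ vanished at a point of $Z$, the coordinate of that leaf would be $1$, which is impossible. So $Z$ is an open subset of the torus with coordinates $x_v$. It is the closure of the forest locus, and its fibre over $0$ is empty.

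No coordinate is $\infty$ on $Z$, and those of the zero leaves do not vanish. A face is therefore given by equations $x_u=x_v$ along a set of edges. If these edges join two non-zero leaves, the face is empty. Otherwise the equations are independent, because $T$ is a tree. The same holds on the fibre over any point which is not a label, the root counting as one more labelled vertex. A single equation fixes $t$ only if $T$ is a single edge. This proves (1) and (2). For the last assertion, define $Z$ by the same equations over the local ring at $x$, and apply the argument to its closed fibre.\qed

\section{Cycles Near a Point of the Line.}

Let $V_m$ be the spectrum of $\mathcal O(\Box_F^m)[t]$ with the elements of $1+(t)$ inverted. It is the intersection of the affine neighbourhoods of $0\times\Box^m$ in $\A^1\times\Box^m$. Its fibre over $t=0$ is $\Box_F^m$, and the complement $V_m^\circ$ of that fibre is a localization of $\Box_K^m$. Put
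$$\U^p(r)=\bigoplus_{m+n=2r-p}\Alt_m\Alt_n Z^r(V_m^\circ\times\Box^n).$$
Here the cycles are admissible for all faces of $\Box^{m+n}$, and the two groups of coordinates are alternated separately. The differential is the full cubical boundary. To multiply, take the product over $K$, regroup the coordinates with the sign of the permutation, restrict to $V^\circ_{m+m'}\times\Box^{n+n'}$ and alternate. This makes $\U$ a DGA whose part $m=0$ is $\N_K$.

Taking closures in $V_m\times\Box^n$, we define subcomplexes
$$\mathcal J\subset\Ug\subset\Ua\subset\U.$$
In $\Ua$ the closures of the components are admissible. In $\Ug$ their fibres over $t=0$ are admissible as well. In $\mathcal J$ these fibres are empty. Counting dimensions in fibre products shows that $\Ug$ is a sub-DGA, $\Ua$ is a $\Ug$-module and $\mathcal J$ is an ideal of $\Ug$. Also $[t]\in\Ua$ and $[t]\mathcal J\subset\mathcal J$.

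Taking the fibre over $0$ and alternating all coordinates gives a morphism of DGA's $\epsilon:\Ug\to\N_F$. For $Z\in\Ua$, let $\res Z\in\N_F$ be the alternation of that part of the boundary of the closure which lies over $0$. Then $\res$ anticommutes with $d$ and vanishes on $\Ug$, and
\begin{equation}\label{res}
\res[t]=1,\qquad\res(ZW)=\res(Z)\,\epsilon(W)\quad(Z\in\Ua,\ W\in\Ug).
\end{equation}

\begin{prop}\label{tube}
The complex $\mathcal J$ is acyclic. The maps $\N_F\to\Ug$ and $\Ug\oplus[t]\N_F\to\Ua\to\U$ are quasi-isomorphisms.
\end{prop}

{\bf Proof.} The filtration by $m$ is increasing, exhaustive and bounded below, so quasi-isomorphisms can be detected on its graded pieces.

Define $\N'$ as we defined $\U$, but with $\Box_F^m$ in place of $V_m^\circ$. By the moving lemma and homotopy invariance, its $m$-th graded piece computes $\Alt_m\CH^*(F,\bullet)$ for the trivial action. This is zero for $m>0$, so $\N_F\to\N'$ is a quasi-isomorphism. Let $p^*:\N'\to\Ug$ be the pull-back and $i^*:\Ug\to\N'$ the fibre over $0$. Then $i^*p^*=1$.

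Consider the flat morphism
$$\mu:V_{m+1}\To V_m,\qquad(t,y_0,y)\mapsto\Bigl(\frac{t}{1-y_0},\,y\Bigr).$$
In the $(t,y_0)$-plane, the lines $y_0=0$, $y_0=\infty$, $t=0$ and their intersection points are each mapped by $t/(1-y_0)$ flatly onto $\A^1$ or onto $0$. Hence $h=\Alt\circ\mu^*$ preserves $\Ug$. The faces $y_0=0$ and $y_0=\infty$ give
$$dh+hd=1-p^*i^*.$$
So $p^*$ is a quasi-isomorphism. The fibre of $\mu^*Z$ over $0$ is $\Box\times i^*Z$, so $h$ preserves $\mathcal J$ and contracts it.

By the moving lemma, the $m$-th graded pieces of $\Ug$ and $\U$ compute the alternating parts of $\CH^*(V_m,\bullet)$ and $\CH^*(V_m^\circ,\bullet)$. That of $\Ua$ is the quotient of a cycle complex of $V_m$ by the cycles lying over $0$. By localization, $\Ua\to\U$ is a quasi-isomorphism. Multiplication by $[t]$ splits the localization sequence:
$$\CH^r(V_m^\circ,n)=\CH^r(V_m,n)\oplus[t]\cdot\CH^{r-1}(F,n-1).$$
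For $m>0$ the projector $\Alt_m$ kills the second summand. This proves the remaining assertion.\qed

\begin{defn}
Let $\Lambda(\ell)$ be the exterior algebra on a closed element of degree and weight one. Put
$$\cP=\bigl(\Lambda(\ell)\otimes\Ug\bigr)\big/\{\ell\otimes Z-1\otimes[t]Z:\ Z\in\mathcal J\}.$$
\end{defn}

The relations form a differential ideal, because $[t]\mathcal J\subset\mathcal J$ and $[t]^2=0$. As a complex this ideal is a shift of $\mathcal J$, so it is acyclic. Sending $\ell$ to $[t]$, we obtain quasi-isomorphisms
\begin{equation}\label{zigzag}
\Lambda(\ell)\otimes\N_F\To\cP\To\Ua\To\U.
\end{equation}
The map $1\otimes\epsilon$ kills the relations. It gives a DGA retraction of the first arrow, which we write $p\mapsto\epsilon(p)+\ell\,r(p)$. Thus $\epsilon:\cP\to\N_F$ is a morphism of $\N_F$-algebras, and
\begin{equation}\label{leibniz}
r(pp')=r(p)\epsilon(p')+(-1)^{\deg p}\epsilon(p)r(p').
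\end{equation}
By \eqref{res}, $r$ is the composite of $\cP\to\Ua$ with $\res$. Both $r$ and $\res$ are surjective, so $\ker r\to\ker\res$ is a quasi-isomorphism too.

For $c\in\PP^1(F)$ let $\pi_c=t-c$, or $1/t$ if $c=\infty$. Let $\iota_c:\N_K\to\U$ be induced by the $F$-automorphism of $K$ sending $\pi_c$ to $t$. By \eqref{zigzag} it gives a morphism of Hopf algebras
$$\chi_K^*\To\chi^*(\U)\cong\Q[L]\otimes\chi_F^*,$$
where $L=[\ell]$ is primitive. It sends $\log(\pi_c^ku)$ to $kL+\log u(c)$ for $u$ a unit at $c$. Putting $L=0$ defines the \emph{specialization} $\spe_c:\chi_K^*\to\chi_F^*$, which is natural in $F$ and is the identity on $\chi_F^*$. Let $v_c:\chi_K^*\to\Q$ be the order at $c$ in weight one, and zero in other weights. Then
\begin{equation}\label{central}
(\spe_c\otimes v_c)\Delta=(v_c\otimes\spe_c)\Delta,
\end{equation}
since both sides give the coefficient of $L$.

\section{Cycles on the Punctured Line.}

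For a map of complexes $A\to B$, let $\widetilde A$ be the complex of pairs $(p,\gamma)$ with $p\in A$, $\gamma\in B\otimes\Q[\tau,d\tau]$, and $\gamma(0)$ the image of $p$. In weight zero we allow only constant paths $\gamma$. Then $\widetilde A$ is quasi-isomorphic to $A$, and $\gamma(1)$ maps it onto $B$. If $A\to B$ is a quasi-isomorphism, the kernel of this surjection is acyclic. In that case we have a \emph{lifting property}: for $z\in B$, every cocycle of $\widetilde A$ over $dz$ is the differential of an element over $z$.

Let $x$ be a closed point of $\PP^1_F$. If $x$ is rational, let $A_x\to B_x$ be $\cP\to\U$. Otherwise let it be $\N_x\subset\N_K$, and let $\iota_x$ be the identity. A \emph{datum} at $x$ for $z\in\N_K$ is an element $(p_x,\gamma_x)\in\widetilde A_x$ over $\iota_xz$. If $z$ is good at $x$, it has the \emph{trivial} datum, with $p_x=\iota_xz$ and $\gamma_x$ constant.

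\begin{defn}
An element of $\M=\M_F$ is a cycle $z\in\N_K$ together with a datum at every closed point of $\PP^1_F$, almost all of the data being trivial.
\end{defn}

With componentwise operations $\M$ is a DGA. It contains $\N_F$, with trivial data. For $c\in\PP^1(F)$ we have maps
$$\epsilon_c,\ r_c:\M\To\N_F,$$
given by $\epsilon(p_c)$ and $r(p_c)$. The first is a morphism of $\N_F$-algebras. The path $\gamma_c$ shows that on $\chi^*$ it induces the composite of $\chi^*(\M)\to\chi_K^*$ with $\spe_c$.

An embedding $F\subset F'$ induces $\M_F\to\M_{F'}$ by base change of the cycle and its data. At a point $x'$ which has become rational we also apply $\iota_{x'}$, which maps $\N_{x'}$ into $\Ug$. At a closed point lying over the generic point of $\PP^1_F$ the cycle is good, and we take the trivial datum. This is functorial and commutes with $\epsilon_c$ and $r_c$ for $c\in\PP^1(F)$. For $c\in F'\setminus F$ the map $r_c$ vanishes on the image.

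\begin{prop}\label{global}
For $a\in F$ choose a cocycle $\lambda_a\in\M^1(1)$ over $[t-a]$. Then $\N_F\oplus\bigoplus_{a\in F}\lambda_a\N_F\to\M$ is a quasi-isomorphism, and the complex
$$\M_0=\ker\epsilon_0\cap\bigcap_{a\in F}\ker r_a$$
is acyclic.
\end{prop}

{\bf Proof.} The $\lambda_a$ exist by the lifting property at $a$ and $\infty$. The map $\M\to\N_K$ is surjective, and its kernel is the direct sum of the kernels of $\widetilde A_x\to B_x$. These are acyclic for rational $x$. For the other $x$, localization identifies their cohomology with a shift of $H^*(\N_{F(x)})$, and the connecting map with the residue. By \eqref{milnor}, $H^*(\M)$ is the subspace of $H^*(\N_K)$ with no residue at non-rational points, and it is free over $H^*(\N_F)$ on $1$ and the $\lambda_a$.

Since $r_b(\lambda_a)=\delta_{ab}$, the map $(\epsilon_0,(r_a))$ identifies $\N_F\oplus\bigoplus\lambda_a\N_F$ with $\N_F\oplus\bigoplus_a\N_F$. So $\M_0$ is a complementary subcomplex, and it is acyclic.\qed

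\section{Extension of the Forest Cycling Map.}

In this section $T$ is a non-zero tree with leaves in $F$ and unlabelled root. We shall construct elements $\omega(T)\in\M_F$ and put
\begin{equation}\label{defrho}
\rho_F(T_b)=\epsilon_b\,\omega(T),\qquad b\in F\cup\{\infty\}.
\end{equation}
We extend $\omega$ multiplicatively by $T_t\mapsto\omega(T)$ and $T_b\mapsto\rho_F(T_b)$.

\begin{prop}\label{omega}
There are elements $\omega(T)\in\M_F$, of the same degree and weight as $T$ and compatible with embeddings of fields, such that:
\begin{enumerate}
\item[(i)] $d\omega(T)=\omega(dT_t)$.
\item[(ii)] $\epsilon_0\omega(T)=0$. For $a\in F$, $r_a\omega(T)$ is $1$ if $T=E^a$ and $0$ otherwise.
\item[(iii)] If $T$ is generic, the cycle underlying $\omega(T)$ is the forest cycle $z(T)$. At a non-zero label $a$ of $T$, the path $\gamma_a$ has coefficients in $\Ua$, and $\res\gamma_a$ is the constant $r_a\omega(T)$. At all other closed points of $\A^1$ the datum is trivial, except that $\omega(E^0)$ has the datum $\ell$ at $0$, with constant path.
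\end{enumerate}
\end{prop}

{\bf Proof.} We use induction on the number of edges, for all fields at once.

\emph{Naturality.} It suffices to find $\omega(T)$ over the field $k$ generated by the labels of $T$. Indeed the conditions are preserved by base change, and their solutions form an affine space over $\Q$. The automorphisms of $k$ which carry $T$ to $\pm T$ form a finite group, and averaging gives an equivariant solution. We choose one for each isomorphism class of $(k,\pm T)$ and transport it along embeddings.

\emph{Single edges.} We have $z(E^0)=[t]$, and $z(E^a)=[1-t/a]$ for $a\ne0$. The lifting property supplies a closed datum at $\infty$. Applied to $\cP\to\Ua$, it supplies one at $a\ne0$. The residue of the latter path is a closed element of $\Q[\tau]$ with value $1$ at $\tau=1$, so it equals $1$. The remaining data are prescribed by (iii), and (ii) follows.

\emph{The right side of} (i). Let $T$ have an inner vertex, and put $\kappa=\omega(dT_t)$. Replacing the root label $t$ by $b$ commutes with the differential on trees, and $\epsilon_b$ is a morphism of $\N_F$-algebras. So $\rho_F$ and $\omega$ commute with $d$ on the trees already treated, and $\kappa$ is a cocycle.

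We claim that $\kappa\in\M_0$. Each monomial of $dT_t$ has a factor with root $t$, so $\epsilon_0\kappa=0$. By \eqref{leibniz} and (ii), only monomials with the factor $E^a_t$ contribute to $r_a\kappa$. Let $T^1,\dots,T^k$ be the branches at the inner vertex next to the root. Such monomials occur only if a branch, say $T^1$, is $E^a$. No other branch is $E^a$, as $T\ne0$. There are then two such monomials, from contracting the root edge and the edge $T^1$. If these edges come first and second in the ordering, their sum is
\begin{equation}\label{cancel}
E^a_t\cdot\bigl(T^2_t\cdots T^k_t-T^2_a\cdots T^k_a\bigr).
\end{equation}
Its contribution to $r_a\kappa$ is $\prod_j\epsilon_a\omega(T^j)-\prod_j\rho_F(T^j_a)$, which is zero by \eqref{defrho}. This proves the claim.

\emph{Non-generic trees.} By Proposition \ref{global} there is $\omega(T)\in\M_0$ with $d\omega(T)=\kappa$.

\emph{Generic trees.} All trees in $dT_t$ are generic. By (iii) for smaller trees and Lemma \ref{forest}, the cycle underlying $\kappa$ is $dz(T)$. At each point we must find a datum for $z(T)$ whose differential is the datum of $\kappa$. At $\infty$ we use the lifting property.

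At a closed point of $\A^1\setminus\{0\}$ which is not a label, $z(T)$ is good and the datum of $\kappa$ is trivial, so the trivial datum works. This is also true at $0$. Indeed $\ell$ enters only through \eqref{cancel} with $a=0$. There the second product is sent to zero and the first to an element $Z\in\mathcal J$, and $\ell Z=[t]Z$ in $\cP$. The fibre of $z(T)$ over $0$ is empty, so $\epsilon_0\omega(T)=0$.

Finally let $a\ne0$ be a label. In each monomial of $dT_t$, at most one factor with root $t$ has a leaf $a$, and the other factors have trivial data at $a$. So the path of $\kappa$ at $a$ has coefficients in $\Ua$. By \eqref{res} and (iii), its residue comes only from \eqref{cancel}, and it vanishes as before. Also $\iota_az(T)\in\ker\res$ by Lemma \ref{forest}(1). The lifting property for $\ker r\to\ker\res$ now gives a datum satisfying (i)--(iii).\qed

\medskip
{\bf Proof of Theorem \ref{main} and of Theorem \ref{properties}(1)--(5).} By (i), formula \eqref{defrho} defines a natural morphism of DGA's. By (ii), (iii) and Lemma \ref{forest}(2), it is the forest cycling map on generic trees. Identities (1)--(5) are the images of those for ${\bf T}({\bf a})$.\qed

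\medskip
From now on we write $I({\bf a})=(-1)^n\I({\bf a})$, which does not affect identities homogeneous in the weight. Formula \eqref{defrho} allows $\infty$ as an end point, and (1)--(5) remain valid. By the description of base change, $\rho_K(T_t)$ is the cycle underlying $\omega(T)\in\M_F$. So for a word $w$ in the alphabet $F$ and $a,b\in\PP^1(F)$, the element $I(a;w;t)\in\chi_K$ comes from $\chi^*(\M)$, and
\begin{equation}\label{endpoint}
\spe_bI(a;w;t)=I(a;w;b).
\end{equation}
In weight one we get $I(a;s;b)=\log(b-s)-\log(a-s)$, with the convention $\log0=\log\infty=0$.

\section{Specialization and the Closed Formula.}

We first show that \eqref{central} and the coproduct formula force compatibility with collisions of the letters. The next proposition contains Theorem \ref{properties}(6).

\begin{prop}\label{special}
Let $x_0,\dots,x_{n+1}\in K$ be regular at a point of $\PP^1(F)$, with values $\bar x_i$ there, and let $\spe$ be the specialization at that point. If $\bar x_0\ne\bar x_1$ and $\bar x_n\ne\bar x_{n+1}$, then
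$$\spe I(x_0;x_1,\dots,x_n;x_{n+1})=I(\bar x_0;\bar x_1,\dots,\bar x_n;\bar x_{n+1}).$$
The same holds with $x_0=\bar x_0=\infty$.
\end{prop}

{\bf Proof.} Let $v$ be the order at the point. Let $S$ be the finite set of all $x_i$ and $\bar x_i$ other than $\infty$. In non-commuting variables $X_x$, $x\in S$, form the series $\Phi_{a,b}=\sum_wI(a;w;b)X_w$. Path composition says $\Phi_{a,b}\Phi_{b,c}=\Phi_{a,c}$, and the coproduct formula says
\begin{equation}\label{series}
\Delta\Phi_{a,b}=\sum I(a;s_1,\dots,s_k;b)\otimes\Phi_{a,s_1}X_{s_1}\Phi_{s_1,s_2}\cdots X_{s_k}\Phi_{s_k,b}.
\end{equation}
Put $\phi_x=\spe\Phi_{\infty,x}$ and $u_x=\sum_{y\ne x}v(x-y)X_y$. Define an automorphism $\theta$ and a derivation $R$ of $\chi_F\langle\langle X_x\rangle\rangle$ by
$$\theta(X_x)=\phi_xX_x\phi_x^{-1},\qquad R(X_x)=[u_x,X_x].$$
Applying \eqref{central} to $\Phi_{\infty,x}$ and using \eqref{series} gives
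$$R(\phi_x)+\phi_xu_x=\theta(u_x)\phi_x.$$
It follows that $R\theta(X_x)=[\theta(u_x),\theta(X_x)]$. Thus $R$ commutes with $\theta$.

For $c\in S\cap F$ put $Y_c=\sum_{\bar x=c}X_x$. We claim that $\ker R$ consists of the series in the $Y_c$. The symmetry of $v(x-y)$ gives $R(Y_c)=0$. Take the $Y_c$ and the $X_x$ with $x\notin F$ as free generators, and grade by the number of the latter. The part of $R$ preserving this degree is the derivation
$$R_0(Y_c)=0,\qquad R_0(X_x)=v(x-\bar x)[Y_{\bar x},X_x],$$
and the rest of $R$ raises the degree. So it suffices to show that $R_0f\ne0$ for a non-zero homogeneous polynomial $f$ of positive degree. Let $j$ be the greatest length of an initial string of $Y$'s in a monomial of $f$. The monomials of $R_0f$ with an initial string of length $j+1$ arise only by inserting $Y_{\bar x}$ before the first letter $X_x$. They cannot cancel, and $v(x-\bar x)\ne0$. This proves the claim.

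Hence $\theta(Y_c)$ is a series in the $Y$'s. We find it by setting $X_x=0$ for $x\notin F$, since $\spe$ is the identity on $\chi_F$. With $\bar\Phi_{a,b}=\sum_wI(a;\bar w;b)X_w$, the result is
$$\theta(Y_c)=\bar\Phi_{\infty,c}\,Y_c\,\bar\Phi_{\infty,c}^{-1}.$$
So the series $\Psi_x=\bar\Phi_{\infty,\bar x}^{-1}\phi_x$ satisfy $\sum_{\bar x=c}\Psi_xX_x\Psi_x^{-1}=Y_c$.

Fix $c$, and call a word \emph{foreign} if it contains some $X_y$ with $\bar y\ne c$. We claim that no foreign word occurs in $\Psi_x$ when $\bar x=c$. Otherwise take the least length of such a word, for all these $x$, and let $\psi_x$ be the foreign part of $\Psi_x$ of that length. Then $\sum_{\bar x=c}[\psi_x,X_x]=0$. This says that the non-zero polynomial $\sum_{\bar x=c}\psi_xX_x$ is invariant under cyclic rotation of words. Each of its words ends in a letter with value $c$, so all its letters have value $c$. This is a contradiction.

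Finally $\spe\Phi_{x,y}=\Psi_x^{-1}\bar\Phi_{\bar x,\bar y}\Psi_y$, where $\Psi_\infty=1$. Take $x=x_0$ and $y=x_{n+1}$. By the hypothesis, only the middle factor contributes to the coefficient of $X_{x_1}\cdots X_{x_n}$.\qed

\medskip
Call an element of $\chi_K^*$ \emph{split} if it comes from $\chi^*(\M)$. The split elements form a subalgebra. For $c\in F$ let $\partial_c=(1\otimes v_c)\Delta$, a derivation of $\chi_K^*$ which kills $\chi_F^*$. For $w=c_1\dots c_k$ let $\partial_w=\partial_{c_1}\cdots\partial_{c_k}$.

\begin{prop}\label{taylor}
If $\xi$ is split and $a\in\PP^1(F)$, then $\xi=\sum_w\spe_a(\partial_w\xi)\,I(a;w;t)$.
\end{prop}

{\bf Proof.} The sum is finite and $\chi_F^*$-linear in $\xi$. By the coproduct formula,
$$\partial_cI(a;c_1,\dots,c_k;t)=\delta_{c,c_k}I(a;c_1,\dots,c_{k-1};t).$$
Together with \eqref{endpoint} and triviality, this proves the formula for $\xi=I(a;w;t)$. It remains to show that the classes $\omega{\bf T}(a;w;t)$ span $\chi^*(\M)$ over $\chi_F^*$. Their span is a subalgebra by the shuffle relation, so we may check this on indecomposables.

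By Proposition \ref{global}, the cohomology of $\Q\otimes^{\mathbb L}_{\N_F}\M$ has a basis consisting of $1$ and the $\lambda_c$, which have degree and weight one. Its bar cohomology is therefore the shuffle algebra on the alphabet $F$. The map from $\chi^*(\M)$ to it is a map of graded coalgebras, so in weight $n$ it is $\xi\mapsto\sum_{|w|=n}(\partial_w\xi)\,w$. It sends $\omega{\bf T}(a;w;t)$ to $\pm w$. We conclude by \eqref{harrison}.\qed

\begin{lem}\label{split}
If $F$ is algebraically closed, every element of $\chi_K^*$ is split. If $F$ is infinite and the entries of ${\bf x}$ are polynomials in $t$ of degree at most one, then $I({\bf x})$ is split.
\end{lem}

{\bf Proof.} Forgetting the data at rational points is a quasi-isomorphism from $\M$ onto a DGA $\M'$. If $F$ is algebraically closed then $\M'=\N_K$, which gives the first assertion.

Suppose the entries of ${\bf x}$ are distinct. By Lemma \ref{forest}, the cycles in $\rho_K{\bf T}({\bf x})$ are good at all non-rational points. With trivial data they give a bar cocycle over $\M'$, so $I({\bf x})$ is split.

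In general we may assume that ${\bf x}$ is convergent, by triviality and the shuffle relation. Let ${\bf z}$ have distinct entries in $F$, and let $u$ be a new variable. The case just treated and Proposition \ref{taylor}, over the field $F(u)$, give
$$I({\bf x}+u{\bf z})=\sum_wc_w\,I(\infty;w;t),\qquad c_w\in\chi_{F(u)}.$$
The letters that occur are zeros in $t$ of differences of entries, so they lie in $F[u]$. Specialize at $u=0$ over the ground field $K$. By Proposition \ref{special} we obtain $I({\bf x})=\sum_w\spe(c_w)I(\infty;\bar w;t)$ with $\spe(c_w)\in\chi_F$. This is split.\qed

\medskip
{\bf Proof of Theorem \ref{formula}.} Put ${\bf x}=(1-t){\bf a}+t{\bf b}$. The difference $x_i-x_j$ has degree one and vanishes at $s_{ij}$. By the coproduct formula,
$$\partial_cI({\bf x})=\sum_{i=1}^n\bigl(\delta_{c,s_{i,i+1}}-\delta_{c,s_{i-1,i}}\bigr)\,I(x_0;x_1,\dots,\widehat{x_i},\dots,x_n;x_{n+1}),$$
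and likewise for subsequences. Iterate this and apply Proposition \ref{taylor} at $a=1$, as Lemma \ref{split} permits. Proposition \ref{special} evaluates the coefficients, and we get
$$I({\bf x})=\sum_D\sgn D\cdot I({\bf b}_D)\cdot I(1;s_{i_kj_k},\dots,s_{i_1j_1};t).$$
Now apply $\spe_0$, using Proposition \ref{special} on the left and \eqref{endpoint} on the right. The unordered pairs in a deletion are distinct, and the non-zero $s_{ij}$ differ from each other and from $1$. So the sequences on the right are generic.\qed

\section{Functional Equations.}

Theorem \ref{equations} is trivial for finite fields, so let $F$ be infinite. We regard $\cL_F$ as a subspace of $Q\chi_F^*$, with cobracket $\delta$. Following Goncharov \cite{G2}, define the \emph{correlator}
$$\Cor(x_0,\dots,x_n)=I(\infty;x_0,\dots,x_{n-1};x_n)\in Q\chi_F^*.$$

\begin{lem}\label{cor}
Correlators are cyclically symmetric. Modulo products, and with indices modulo $n+1$ in \eqref{cobracket},
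\begin{align}
I(a_0;a_1,\dots,a_n;a_{n+1})&=\Cor(a_1,\dots,a_{n+1})-\Cor(a_0,\dots,a_n),\label{ItoC}\\
\Cor(x_0,\dots,x_n)&=\sum_{i=0}^nI(0;\underbrace{0,\dots,0}_{i},x_0,\dots,x_{n-i-1};x_{n-i}),\label{CtoI}\\
\delta\Cor(x_0,\dots,x_n)&=\sum_{j=0}^n\sum_{i=1}^{n-1}\Cor(x_j,\dots,x_{j+i})\wedge\Cor(x_j,x_{j+i+1},\dots,x_{j+n}).\label{cobracket}
\end{align}
\end{lem}

{\bf Proof.} Apply \eqref{central} at $c=\infty$ to $\Phi_{\infty,t}$, for a finite alphabet in $F$. By \eqref{series} and \eqref{endpoint},
$$\sum_xX_x=\sum_x\Phi_{\infty,x}X_x\Phi_{\infty,x}^{-1}.$$
Modulo products this is the cyclic symmetry. Path composition now gives \eqref{ItoC}. The sum in \eqref{CtoI} telescopes, and $\Cor(0,\dots,0)=0$ by the shuffle relation and the formula in weight one. With $x_0=\infty$, the coproduct formula gives
$$\delta\Cor(x_1,\dots,x_{n+1})=\sum\Cor(x_1,\dots,x_i,x_{j+1},\dots,x_{n+1})\wedge I(x_i;x_{i+1},\dots,x_j;x_{j+1}),$$
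summed over $0\le i<j\le n$ with $j-i<n$. Expand the last factor by \eqref{ItoC} when $i>0$. Each cut of the polygon $x_1\dots x_{n+1}$ from a vertex to a side not containing it then appears once. This is \eqref{cobracket}.\qed

\medskip
In particular the correlators span $\cL_F$. A graded Lie coalgebra with weight one part $K^\times\otimes\Q$ has a canonical map to the cofree conilpotent Lie coalgebra on that space, obtained by iterating $\delta$. We call it the \emph{symbol}.

\begin{lem}\label{rigid}
If the class in $Q\chi_K^*$ of a split element $\xi$ has symbol zero, then the class of $\spe_c\xi$ in $Q\chi_F^*$ is independent of $c\in\PP^1(F)$.
\end{lem}

{\bf Proof.} Let $\xi$ have weight $n$. Modulo products, Proposition \ref{taylor} reads
$$\xi=\spe_0\xi+\sum_{|w|=n}(\partial_w\xi)\,I(0;w;t).$$
The sum $\sum(\partial_w\xi)w$ represents the image of the symbol under the map $(v_c)_{c\in F}$. It is therefore a combination of shuffle products. So $\xi=\spe_0\xi$ modulo products.\qed

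\medskip
We recall the two Lie coalgebras in Theorem \ref{equations}. In \cite[\S2]{CMRR}, $\mathcal A_n(F)$ is spanned by tuples $(x_0,\dots,x_n)$. The relations are cyclic symmetry, translation invariance, scaling invariance for $n\ge2$, and
$$(0,xy)=(0,x)+(0,y)\quad(x,y\ne0),\qquad(0,\dots,0)=(1,0,\dots,0)=0.$$
Formula \eqref{cobracket} makes $\mathcal A(F)$ a Lie coalgebra. The map $\Sp_c:\mathcal A(K)\to\mathcal A(F)$ translates a tuple and rescales it by a power of $\pi_c$, so that its values at $c$ are finite and not all equal, and then evaluates it. The Lie coalgebra $\Lf(F)$ is defined inductively. In weight $n\ge2$ it is the quotient of $\mathcal A_n(F)$ by the elements $\Sp_0\alpha-\Sp_1\alpha$, where $\alpha\in\mathcal A_n(K)$ and $\delta\alpha=0$ in $\bigwedge^2\Lf(K)$.

By \cite[Theorem C]{KRS1}, $\mathcal G_n(F)$ is generated by tuples whose entries are not all equal. The relations are translation invariance, cyclic symmetry, the shuffle relations with one entry fixed, and the vanishing of
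$$\mathrm{Dec}({\bf x},{\bf y})=({\bf x})-({\bf y})-\sum\pm\Bigl(0,\frac{x_{i_1}-x_{j_1}}{y_{i_1}-y_{j_1}},\dots,\frac{x_{i_n}-x_{j_n}}{y_{i_n}-y_{j_n}}\Bigr).$$
The index set and the signs depend only on $n$, and terms with a zero denominator are omitted. It is also shown there that the tuples with distinct entries span $\mathcal G(F)$, that their cobracket is given by \eqref{cobracket}, and that these relations hold in $\Lf(F)$.

\medskip
{\bf Proof of Theorem \ref{equations}.} By \eqref{cobracket}, a combination of correlators over $K$ has the same symbol as the corresponding element of $\Lf(K)$. By \eqref{CtoI} and Lemma \ref{split}, correlators with entries of degree at most one are classes of split elements. By Proposition \ref{special} and cyclic symmetry, $\spe_c\Cor({\bf x})=\Cor({\bf x}(c))$ whenever the values ${\bf x}(c)$ are finite and not all equal.

Let $n\ge2$, and let ${\bf x}$ have entries in $F$, not all equal. Lemma \ref{rigid} applies to $\Cor({\bf x}+t)-\Cor({\bf x})$ and to $\Cor(t{\bf x})-\Cor({\bf x})$. These specialize to zero at $t=0$ and $t=1$ respectively. Hence correlators are invariant under translation and scaling. The other relations of $\mathcal A(F)$ follow from cyclic symmetry, the shuffle relation and the formula in weight one. So $\Cor:\mathcal A(F)\to\cL_F$ is a morphism of Lie coalgebras for every infinite field. Using it also for $K$, we get $\spe_c\Cor=\Cor\Sp_c$.

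Now let $\alpha=\mathrm{Dec}({\bf x}+t{\bf y},{\bf y})\in\mathcal A_n(K)$. Replacing ${\bf x}$ by ${\bf x}+t{\bf y}$ adds $t$ to each ratio, so all entries of $\alpha$ have degree at most one. Its symbol is zero, because $\alpha$ vanishes in $\Lf(K)$. Moreover
$$\Sp_0\alpha=\mathrm{Dec}({\bf x},{\bf y}),\qquad\Sp_\infty\alpha=({\bf y})-({\bf y})-\sum\pm(0,1,\dots,1)=0.$$
By Lemma \ref{rigid}, $\Cor\mathrm{Dec}({\bf x},{\bf y})=0$. The shuffle relations for correlators follow from Theorem \ref{properties}(2). This gives the morphism $\mathcal G(F)\to\cL_F$.

Let $F$ be algebraically closed, and let $\alpha$ be as in the definition of $\Lf(F)$. Its symbol is zero, so Lemmas \ref{split} and \ref{rigid} give $\Cor(\Sp_0\alpha-\Sp_1\alpha)=0$. Thus $\Cor$ factors through $\Lf(F)$.

For any $F$, the relations of $\Lf(F)$ therefore hold in $\cL_{\overline F}$. The map $H^*(\N_F)\to H^*(\N_{\overline F})$ is injective by the transfer argument. If $\overline F$ satisfies the vanishing conjecture, then both DGA's are cohomologically connected, so the primitive elements of $\chi_F$ and $\chi_{\overline F}$ are their groups $H^1$. Then $\chi_F\to\chi_{\overline F}$ is injective on primitive elements, hence injective. So is $\cL_F\to\cL_{\overline F}$, and the relations hold in $\cL_F$.\qed

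\section{Hodge Realization.}

Let $\chi_{MHTS}$ be the Hopf algebra of framed mixed Hodge--Tate structures. The realization of \cite[\S7]{BK} restricts to a morphism of Hopf algebras $\mathrm{Real}:\cH_\C\to\chi_{MHTS}$. We use three known facts.
\begin{enumerate}
\item[(a)] For generic ${\bf a}$ one has $\mathrm{Real}\,I({\bf a})=\I^{\cH}({\bf a})$ \cite[\S7]{FJ}.
\item[(b)] Let $\mathcal I$ be the Hopf algebra generated by symbols of sequences in $\C$, with relations (1)--(3) and coproduct (5) of Theorem \ref{properties}. Then ${\bf a}\mapsto\I^{\cH}({\bf a})$ is a morphism of Hopf algebras $\mathcal I\to\chi_{MHTS}$ \cite{G1}.
\item[(c)] The Hodge realization $\Lf(\C)\to Q\chi_{MHTS}$ of \cite{CMRR} sends the element $e({\bf a})=(a_1,\dots,a_{n+1})-(a_0,\dots,a_n)$ to the class of $\I^{\cH}({\bf a})$.
\end{enumerate}

{\bf Proof of Theorem \ref{properties}(7).} By naturality we may take $F=\C$. By Theorem \ref{equations} and \eqref{ItoC}, there is a second linear map $\Lf(\C)\to Q\chi_{MHTS}$, sending $e({\bf a})$ to the class of $\mathrm{Real}\,I({\bf a})$. The space $\Lf(\C)$ is a quotient of $\mathcal G(\C)$, so it is spanned by tuples with distinct entries. The telescoping sum \eqref{CtoI} writes such a tuple as a sum of elements $e({\bf a})$ with ${\bf a}$ generic. By (a), our map coincides with the map in (c).

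Thus the two morphisms of Hopf algebras $\mathcal I\to\chi_{MHTS}$ given by $\mathrm{Real}\,I$ and by $\I^{\cH}$ agree on indecomposables. They are therefore equal.\qed

\section{Concluding Remarks.}

Theorems \ref{main} and \ref{properties} provide the natural morphism $H^0B(\T_F)\to\chi_F$ sought in \cite[\S8]{FJ}. Pushing the combinatorial torsors of paths defined there along it, one obtains the motivic torsors of paths of $\A^1\setminus S$ as pro-comodules over $\cH_F$, together with their composition. This holds for any field $F$, any finite $S\subset F$, and ordinary or tangential base points.

The elements $\I({\bf a})$ do not depend on the choices made in Proposition \ref{omega}, by Theorem \ref{formula}. The individual cycles $\rho_F(T)$ of non-generic trees do involve choices. Their construction uses the localization theorem, and we have no closed formula for them.

We have not shown that the relations of $\Lf(F)$ hold in $\cL_F$ for every field without the vanishing conjecture. Unconditionally we obtain them only in $\cL_{\overline F}$. Nor do we address Goncharov's conjecture that iterated integrals span $\chi_F$ for every field.

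\end{document}
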